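\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28mm,top=25mm,bottom=27mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\capa}{cap}
\allowdisplaybreaks[2]
\title{The Sharp Constant between Newtonian and Analytic Capacity\\[0.3em]
\large A Supersolution Built from Extremal Cauchy Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
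\maketitle

\begin{abstract}
We determine the best constant in the classical lower bound for analytic capacity in terms of Newtonian capacity. For every compact set $K\subset\C$,
\[
\gamma(K)\geq\frac\pi2\,C_1(K),
\]
where $\gamma$ is analytic capacity and $C_1$ is the Newtonian capacity of $K$ in $\R^3$. The classical constant is $1$. The new bound also holds for continuous analytic capacity, and equality occurs only for disks, up to negligible sets. It contains both the Ahlfors--Beurling area inequality and the P\'olya--Szeg\H{o} inequality $C_1\leq(2/\pi)C_0$ recently proved by Deng. We follow Deng's plan of extending a planar quantity to three dimensions and composing it with the solution of an ordinary differential equation. Our extension $\omega(X)$ is the value of an extremal problem for Cauchy transforms, weighted by the distance to $X\in\R^3$. Multiplying the dual extremal measure by squares of holomorphic functions, we show that
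\[
(1-\omega^2)\,\Delta\omega+\omega\,|\nabla\omega|^2\leq0
\]
in the sense of support functions. Hence $\arcsin\omega$ is superharmonic off $K$, and the inequality follows by comparison at infinity. The same extension gives the best constant in the bound for the Riesz capacity $C_q$ by analytic capacity for every $1\leq q<2$, which is the whole range in which such a bound exists.
\end{abstract}
\noindent\textbf{Keywords:} analytic capacity; Newtonian capacity; Riesz capacity; Cauchy transform; superharmonic function; sharp constant.

\section{Introduction}
Let $K\subset\C$ be a nonempty compact set, and let $\Ch$ be the Riemann sphere. If $f$ is holomorphic near $\infty$ and $f(\infty)=0$, put $f'(\infty)=\lim_{y\to\infty}yf(y)$. The analytic capacity of $K$, introduced by Ahlfors \cite{Ahl}, is
\begin{equation}\label{eq:gamma}
\gamma(K)=\sup\bigl\{|f'(\infty)|:\ f\text{ holomorphic on }\Ch\setminus K,\ |f|\leq1,\ f(\infty)=0\bigr\}.
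\end{equation}
The continuous analytic capacity $\alpha(K)$ is the same supremum, restricted to functions that are continuous on all of $\Ch$. For $q>0$ the Riesz capacity is
\begin{equation}\label{eq:riesz}
C_q(K)=\left(\inf_\sigma\iint|y-a|^{-q}\,d\sigma(y)\,d\sigma(a)\right)^{-1/q},
\end{equation}
where $\sigma$ ranges over probability measures on $K$, and $C_q(K)=0$ if the infimum is infinite. We write $C_0$ for logarithmic capacity. Each of these quantities is monotone in $K$ and scales like a length.

We identify $\C$ with the plane $z=0$ in $\R^3=\C\times\R$, so that $C_1(K)$ is the electrostatic capacity of the plate $K$. For $X=(x,z)\in\R^3$, $y\in\C$ and a complex measure $\tau$ on $K$, write
\[
R_X(y)=\sqrt{|x-y|^2+z^2},\qquad
N|\tau|(X)=\int\frac{d|\tau|}{R_X},\qquad
\widehat\tau(y)=\int\frac{d\tau(a)}{y-a}.
\]
Let $\M$ be the set of complex measures $\tau$ on $K$ whose Newtonian potential $N|\tau|$ is finite and continuous on $\C$. The Cauchy transform $\widehat\tau$ of such a measure is continuous on $\Ch$ (Lemma~\ref{lem:algebra}). We will work with the capacity
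\begin{equation}\label{eq:alphastar}
\alpha_*(K)=\sup\bigl\{|\tau(K)|:\ \tau\in\M,\ |\widehat\tau|\leq1\text{ on }\C\bigr\}.
\end{equation}
These capacities are related by
\begin{equation}\label{eq:chain}
C_1(K)\leq\alpha_*(K)\leq\alpha(K)\leq\gamma(K)\leq C_0(K).
\end{equation}
See \cite{Gar72,Tol} for the classical theory. The first inequality comes from $|\widehat\tau|\leq N|\tau|$. It is the standard way to see that sets of Hausdorff dimension greater than one are not removable for bounded holomorphic functions.

This argument ignores all cancellation in the Cauchy kernel. For the unit disk it gives $\gamma\geq2/\pi$, whereas $\gamma=1$. The best constant $c$ in $\gamma\geq c\,C_1$ therefore lies between $1$ and $\pi/2$. We determine it.

\begin{theorem}[Newtonian and analytic capacity]\label{thm:main}
For every compact set $K\subset\C$,
\begin{equation}\label{eq:main}
\frac\pi2\,C_1(K)\leq\alpha_*(K)\leq\alpha(K)\leq\gamma(K).
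\end{equation}
All four quantities agree for a closed disk, so $\pi/2$ cannot be increased. Suppose that $C_1(K)>0$, and let $\capa$ be any one of $\alpha_*$, $\alpha$, $\gamma$. Then $\frac\pi2C_1(K)=\capa(K)$ if and only if $K$ contains a closed disk $D$ with $\capa(D)=\capa(K)$.
\end{theorem}

\begin{theorem}[General exponents]\label{thm:general}
Let $1\leq q<2$. For every compact set $K\subset\C$,
\begin{equation}\label{eq:general}
C_q(K)\leq A_q^{1/q}\,\alpha_*(K)\leq A_q^{1/q}\,\gamma(K),\qquad
A_q=\frac{2\sin(\pi q/2)}{\pi q},
\end{equation}
with equality for closed disks. If $0<q<1$, no constant $A$ makes $C_q(K)\leq A\gamma(K)$ true for all $K$.
\end{theorem}

No regularity or connectedness is assumed. The case $q=1$ involves only the Laplacian, and we treat it first.

The earlier sharp results lie on the two sides of \eqref{eq:main}. Ahlfors and Beurling \cite{AB} proved that $\gamma(K)\geq\sqrt{|K|/\pi}$, where $|K|$ is the area. P\'olya and Szeg\H{o} showed that the disk has the least Newtonian capacity among plates of given area \cite{PS51}. They also conjectured in 1945 that $C_1\leq(2/\pi)C_0$ \cite{PS45}. Szeg\H{o} proved this for connected sets up to a factor $1.07$; see \cite{CL26a} for the history. The conjecture was recently proved by Deng \cite{Deng}, and a proof by Su, Sun and Xiong is reported in \cite[Section 2]{CL26b}. Theorem~\ref{thm:main} supplies the middle link in
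\[
\sqrt{|K|/\pi}\ \leq\ \frac\pi2\,C_1(K)\ \leq\ \gamma(K)\ \leq\ C_0(K),
\]
and so implies both the Ahlfors--Beurling inequality and the P\'olya--Szeg\H{o} inequality.

For connected sets $\gamma=C_0$, so for them the bound $\gamma\geq(\pi/2)C_1$ is Deng's theorem. In general, logarithmic capacity gives no lower bound for $\gamma$. A Cantor set of zero length can have $C_0>0$, while its analytic capacity vanishes. For two unit disks at distance $L\to\infty$, the four terms in the last display behave like $\sqrt2$, $2$, $2$ and $\sqrt L$. To our knowledge, no improvement of the constant $1$ was known for general compact sets. We have not seen the value $\pi/2$ conjectured in print.

The plan of the proof is taken from \cite{Deng}. There a planar potential is extended to $\R^3$, its gradient is estimated by completing a square, and the extension is composed with the solution of an ordinary differential equation to give a supersolution. Our Proposition~\ref{prop:gradient} and the functions $\Phi_q$ are adapted from that paper. Deng's extension is the potential of one fixed measure and satisfies an exact elliptic equation. Analytic capacity provides no such measure or equation. The new ingredients here are the extension \eqref{eq:omega} and the second-order estimate of Proposition~\ref{prop:support}, which replaces the equation. The duality we use goes back to Garabedian \cite{Gara} and Khavinson \cite{Kha}, and the use of support functions in a maximum principle to Calabi \cite{Cal}.

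\subsection{Preliminary results}
We quote three groups of classical facts from potential theory. All measures in them are positive, finite and compactly supported.

\begin{theorem}[Equilibrium potentials]\label{thm:equilibrium}
Let $0<q<2$ and $C_q(K)>0$. There is a measure $\mu_q$ on $K$, of total mass $C_q(K)^q$, such that
\begin{equation}\label{eq:Wq}
W_q(X):=\int R_X^{-q}\,d\mu_q\leq1\qquad\text{for all }X\in\R^3.
\end{equation}
For $q=1$, write $\mu=\mu_1$ and $u=W_1=N\mu$. For each $\delta>0$, the compact set $\{y\in K:u(y)\leq1-\delta\}$ has zero Newtonian capacity.
\end{theorem}

This is Frostman's theorem together with the maximum principle for Riesz potentials \cite[Chapters I and II]{Lan}. The bound in the plane extends to $\R^3$ because $R_X(y)\geq|x-y|$.

\begin{theorem}[Newtonian potentials in $\R^3$]\label{thm:principles}
Let $\sigma$ be a measure with bounded potential $N\sigma$.
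\begin{enumerate}
\item[(a)] For each $\varepsilon>0$ there is a compact set $K'$ such that $\sigma(\R^3\setminus K')<\varepsilon$ and $N(\sigma|_{K'})$ is continuous on $\R^3$.
\item[(b)] If $\sigma'$ is a measure with $N\sigma\leq N\sigma'$ almost everywhere with respect to $\sigma$, then $N\sigma\leq N\sigma'$ on $\R^3$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(c)] Every nonempty compact set of zero Newtonian capacity carries a probability measure whose potential is $+\infty$ at each point of the set.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are the continuity and domination principles \cite[Chapter I]{Lan}. Part (c) is Evans's theorem \cite{Eva}.

\begin{theorem}[The disk]\label{thm:disk}
Let $D$ be a closed disk of radius $r>0$. Then $\gamma(D)=r$, and $C_q(D)^q=A_qr^q$ for $0<q<2$. In particular, $C_1(D)=2r/\pi$. The Newtonian equilibrium measure of $D$ has support $D$, and its potential is
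\begin{equation}\label{eq:weber}
u_D(X)=\frac2\pi\arcsin\frac{2r}{R_++R_-},
\end{equation}
where $R_+$ and $R_-$ are the largest and smallest distances from $X$ to the circle $\partial D$.
\end{theorem}

The value of $\gamma(D)$ follows from the Schwarz lemma. For $C_q(D)$ see \cite[Appendix A]{CL25}. Formula \eqref{eq:weber} is Weber's solution for the electrified disk \cite[Chapter III]{Sne}. We need it only for the case of equality.

\subsection{Outline of the proof}
Put $\Omega=\R^3\setminus K$. For $X\in\Omega$, let $\omega(X)$ be the largest value of $|f'(\infty)|$ over Cauchy transforms $f$ satisfying $|f|\leq1/R_X$ on $K$. In Section~2 we show that $\omega$ is a lower envelope of Newtonian potentials, and that
\[
u\leq\omega\leq1,\qquad |X|\,\omega(X)\longrightarrow\alpha_*(K)\quad\text{as }|X|\to\infty.
\]
At infinity, the bound $u\leq\omega$ is just the classical inequality $C_1\leq\alpha_*$.

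The gain comes from Section~3. If $\nu$ is a dual measure and $\ell$ is a Cauchy transform, then $(1+\ell)^2\nu$ is again a dual measure. We build $\ell$ from the extremal function at $X$ and let it depend linearly on the displacement from $X$. This gives a smooth function $v\geq\omega$, equal to $\omega$ at $X$, with
\[
(1-v^2)\,\Delta v+v\,|\nabla v|^2\leq0\quad\text{at }X.
\]

In Section~4 this inequality shows that $U=(2/\pi)\arcsin\omega$ is superharmonic. Section~5 proves $u\leq U$, compares the two functions at infinity, and settles the case of equality. Section~6 treats $1<q<2$ with a weighted operator in place of the Laplacian.

\section{A weighted extremal problem and extension to three dimensions}
If $C_1(K)=0$, the first inequality in \eqref{eq:main} is trivial. From now on we assume $C_1(K)>0$, and $\mu$, $u$ are as in Theorem~\ref{thm:equilibrium}. The open set $\Omega=\R^3\setminus K$ is connected, and its boundary is $K$. The symbols $\nabla$ and $\Delta$ refer to the variable $X\in\R^3$.

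\subsection{An algebra of Cauchy transforms}
Put
\[
\A_0=\{\widehat\tau:\tau\in\M\},\qquad \A=\{c+f:c\in\C,\ f\in\A_0\}.
\]
The next lemma collects standard properties of these functions.

\begin{lemma}\label{lem:algebra}
\begin{enumerate}
\item[(i)] The set $\M$ is a vector space, stable under multiplication by bounded Borel functions.
\item[(ii)] Each $F\in\A$ is continuous on $\Ch$ and holomorphic off $K$, and $\max_{\Ch}|F|=\max_K|F|$. If $f=\widehat\tau$, then $f(\infty)=0$ and $f'(\infty)=\tau(K)$.
\item[(iii)] The set $\A$ is an algebra. If $f\in\A_0$ and $b\in\C$, then $(y-b)f(y)$ belongs to $\A$ and takes the value $f'(\infty)$ at infinity.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau\in\M$. It has no atoms, since its potential is finite. Set $\theta_j(w)=\min\{1,j^2|w|^2\}$. The kernels $\theta_j(w)/|w|$ and $\theta_j(w)/w$ extend continuously to $w=0$. The functions
\[
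y\longmapsto\int\frac{1-\theta_j(y-a)}{|y-a|}\,d|\tau|(a)
\]
are therefore continuous, and they decrease to zero. By Dini's theorem they do so locally uniformly. If $|\tau'|\leq C|\tau|$, it follows that $N|\tau'|$ and $\widehat{\tau'}$ are locally uniform limits of continuous functions on $\C$. This proves (i), because $|\tau_1+\tau_2|\leq|\tau_1|+|\tau_2|$. It also proves the continuity in (ii). The rest of (ii) follows from the definition of $\widehat\tau$ and the maximum modulus principle.

For (iii), integrate the identity
\[
\frac1{(y-a)(y-b)}=\frac1{(y-a)(a-b)}+\frac1{(y-b)(b-a)}
\]
against $d\tau_1(a)\,d\tau_2(b)$, where $\tau_1,\tau_2\in\M$. Each term is absolutely integrable because $N|\tau_1|$ and $N|\tau_2|$ are bounded on $\C$. We find that $\widehat{\tau_1}\widehat{\tau_2}$ is the Cauchy transform of $\widehat{\tau_2}\,\tau_1+\widehat{\tau_1}\,\tau_2$, which lies in $\M$ by (i). Finally,
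\[
(y-b)\widehat\tau(y)=\tau(K)+\int\frac{(a-b)\,d\tau(a)}{y-a}.\qedhere
\]
\end{proof}

\subsection{The extension and its dual description}
For $X=(x,z)\in\Omega$, define
\begin{equation}\label{eq:omega}
\omega(X)=\sup\bigl\{|f'(\infty)|:\ f\in\A_0,\ R_X|f|\leq1\text{ on }K\bigr\}.
\end{equation}
If $f$ is a competitor, then Lemma~\ref{lem:algebra}, applied to $(y-x)f(y)$, gives
\begin{equation}\label{eq:upper}
|f'(\infty)|\leq\max_{y\in K}|y-x|\,|f(y)|\leq\max_{y\in K}\frac{|y-x|}{R_X(y)}\leq1.
\end{equation}
Thus $\omega\leq1$, and $\omega(X)<1$ when $z\neq0$.

We call a complex measure $\nu$ on $K$ a \emph{dual measure} if
\begin{equation}\label{eq:dual}
\int f\,d\nu=f'(\infty)\qquad\text{for every }f\in\A_0.
\end{equation}

\begin{lemma}\label{lem:duality}
Every dual measure $\nu$ satisfies $\omega\leq N|\nu|$ on $\Omega$. For each $X\in\Omega$, some dual measure satisfies $\omega(X)=N|\nu|(X)$.
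\end{lemma}

\begin{proof}
The inequality is immediate from \eqref{eq:omega} and \eqref{eq:dual}. Fix $X\in\Omega$. By Lemma~\ref{lem:algebra}(ii), a function in $\A_0$ is determined by its values on $K$. Hence $R_Xf|_K\mapsto f'(\infty)$ is a well-defined linear functional on a subspace of $C(K)$, and its norm is $\omega(X)$. By the Hahn--Banach and Riesz theorems, it is represented by a measure $\nu_0$ of total variation $\omega(X)$. Take $\nu=R_X\nu_0$.
\end{proof}

\subsection{Basic properties of the extension}

\begin{lemma}\label{lem:lower}
If $\nu$ is a dual measure, then
\begin{equation}\label{eq:cauchyone}
\int\frac{d\nu(y)}{y-a}=1\qquad\text{for $\mu$-almost every }a,
\end{equation}
and $N|\nu|\geq u$ on $\R^3$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:principles}(a) to $\mu$, and let $\mu'=\mu|_{K'}\in\M$. We have $\int N|\nu|\,d\mu'=\int N\mu'\,d|\nu|<\infty$, so Fubini's theorem applies. For a Borel set $E$, use \eqref{eq:dual} with the Cauchy transform of $\mu'|_E$. This gives
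\[
\mu'(E)=\int_E\left(\int\frac{d\nu(y)}{y-a}\right)d\mu'(a).
\]
So \eqref{eq:cauchyone} holds $\mu$-almost everywhere on $K'$. Since $\mu(K\setminus K')$ can be made arbitrarily small, it holds $\mu$-almost everywhere. Consequently $N|\nu|\geq1\geq u$ almost everywhere with respect to $\mu$, and Theorem~\ref{thm:principles}(b) completes the proof.
\end{proof}

\begin{proposition}\label{prop:basic}
The function $\omega$ is continuous on $\Omega$ and satisfies
\begin{equation}\label{eq:basic}
0<u\leq\omega\leq1\quad\text{on }\Omega,\qquad
\lim_{|X|\to\infty}|X|\,\omega(X)=\alpha_*(K).
\end{equation}
\end{proposition}

\begin{proof}
Rescaling the competitors in \eqref{eq:omega} shows that
\[
\omega(Y)\leq\omega(X)\max_K\frac{R_X}{R_Y},\qquad
\frac{\alpha_*(K)}{\max_KR_X}\leq\omega(X)\leq\frac{\alpha_*(K)}{\min_KR_X}
\]
for $X,Y\in\Omega$. The first inequality, together with the one obtained by exchanging $X$ and $Y$, gives continuity. The second gives the limit. The bounds on $\omega$ follow from \eqref{eq:upper} and Lemmas~\ref{lem:duality} and~\ref{lem:lower}.
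\end{proof}

\section{Pointwise gradient and Laplacian estimates}
Throughout this section we fix $X=(x,z)\in\Omega$ with $\omega(X)<1$. We abbreviate
\[
\omega_0=\omega(X),\qquad R=R_X(y),\qquad \zeta=y-x,
\]
so that $R^2=|\zeta|^2+z^2$. Choose a dual measure $\nu$ with $N|\nu|(X)=\omega_0$. Then
\begin{equation}\label{eq:lambda}
d\lambda=\frac{d|\nu|}{\omega_0R}
\end{equation}
is a probability measure on $K$. We write $\|\cdot\|$ for the norm of $L^2(\lambda)$.

The supremum in \eqref{eq:omega} need not be attained in $\A_0$, but it is attained in $L^2(\lambda)$.

\begin{lemma}\label{lem:extremal}
There are $f_j\in\A_0$ with $f_j'(\infty)\to\omega_0$ that converge in $L^2(\lambda)$ to a function $f$ satisfying
\begin{equation}\label{eq:f}
|f|=\frac1R\quad\lambda\text{-a.e.},\qquad \int f\,d\lambda=0,\qquad \int\zeta f\,d\lambda=\omega_0.
\end{equation}
\end{lemma}

\begin{proof}
Choose $f_j\in\A_0$ with $R|f_j|\leq1$ on $K$ and $f_j'(\infty)\to\omega_0$. Write $\nu=\sigma|\nu|$ with $|\sigma|=1$. By \eqref{eq:dual},
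\[
\int\sigma Rf_j\,d\lambda=\frac{f_j'(\infty)}{\omega_0}\longrightarrow1.
\]
Since $|\sigma Rf_j|\leq1$, we obtain
\[
\|\sigma Rf_j-1\|^2\leq2-2\re\int\sigma Rf_j\,d\lambda\longrightarrow0.
\]
Thus $f_j\to f:=\overline\sigma/R$, and $f\nu=\omega_0\lambda$. For $F\in\A$ we have $Ff_j\in\A_0$ and $(Ff_j)'(\infty)=F(\infty)f_j'(\infty)$. Therefore
\[
\int F\,d\lambda=\frac1{\omega_0}\lim_j\int Ff_j\,d\nu=F(\infty).
\]
Apply this with $F=f_j$ and with $F=\zeta f_j$, and let $j\to\infty$.
\end{proof}

Let $(m_1,m_2,m_3)$ be the gradient of $\log R$ with respect to $X$, and combine its horizontal components into $m_h=m_1+im_2$. Thus
\[
m_h=-\frac\zeta{R^2},\qquad m_3=\frac z{R^2}.
\]
Define
\begin{equation}\label{eq:moments}
S=\int\frac{d\lambda}{R^2},\qquad M_h=\int m_h\,d\lambda,\qquad M_3=\int m_3\,d\lambda=zS.
\end{equation}
We regard $M=(M_h,M_3)$ as a vector in $\R^3$, so $|M|^2=|M_h|^2+M_3^2$.

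The first estimate is the counterpart of \cite[Proposition 3.1]{Deng}. It will be used in Section~6.

\begin{proposition}[Gradient estimate]\label{prop:gradient}
We have $|M|^2\leq(1-\omega_0^2)S$.
\end{proposition}

\begin{proof}
For $w\in\C$, \eqref{eq:f} and the Cauchy--Schwarz inequality give
\[
\omega_0^2=\left|\int(\zeta+w)f\,d\lambda\right|^2
\leq\int\frac{|\zeta+w|^2}{R^2}\,d\lambda
=1-z^2S-2\re(\overline wM_h)+S|w|^2.
\]
At $w=M_h/S$ the right-hand side equals $1-|M|^2/S$.
\end{proof}

The second estimate is the main step of the proof.

\begin{proposition}[Laplacian estimate]\label{prop:support}
There is a smooth function $v$ on $\Omega$ such that $v\geq\omega$ on $\Omega$ and
\begin{gather}
v(X)=\omega_0,\qquad\nabla v(X)=-\omega_0M,\label{eq:first}\\
\Delta v(X)=-\frac{\omega_0^3|M|^2}{1-\omega_0^2}-\frac{\omega_0^3\,\|\chi\|^2}{2(1-\omega_0^2)^2},\label{eq:second}
\end{gather}
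where
\begin{equation}\label{eq:chi}
\chi=M_3(\zeta f-\omega_0)+M_hzf.
\end{equation}
If $z=0$, then $v$ is even in the vertical variable and $v_{zz}(X)=-\omega_0S$.
\end{proposition}

\begin{proof}
Put
\[
\phi=\zeta f-\omega_0,\qquad\psi=zf.
\]
These functions are bounded. By \eqref{eq:f},
\begin{equation}\label{eq:phipsi}
\int\phi\,d\lambda=\int\psi\,d\lambda=0,\qquad\|\phi\|^2+\|\psi\|^2=1-\omega_0^2.
\end{equation}

\emph{Step 1: a family of upper bounds.} Let $\ell=c_1\phi+c_2\psi$ with $c_1,c_2\in\C$. We claim that
\begin{equation}\label{eq:variation}
\omega(Y)\leq\omega_0\int|1+\ell|^2\,\frac{R_X}{R_Y}\,d\lambda\qquad\text{for every }Y\in\Omega.
\end{equation}
The functions
\[
\ell_j=c_1\bigl(\zeta f_j-f_j'(\infty)\bigr)+c_2zf_j
\]
belong to $\A_0$ and converge to $\ell$ in $L^2(\lambda)$. For $g\in\A_0$, the product $g(1+\ell_j)^2$ lies in $\A_0$ and has the same derivative at infinity as $g$. Hence $(1+\ell_j)^2\nu$ is a dual measure. Lemma~\ref{lem:duality} and \eqref{eq:lambda} give \eqref{eq:variation} with $\ell_j$ in place of $\ell$. Now let $j\to\infty$.

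\emph{Step 2: the choice of directions.} Define
\[
k_1=M_3\psi+M_h\phi,\qquad k_2=i(M_3\psi-M_h\phi),\qquad k_3=M_3\phi-M_h\psi.
\]
Note that $\chi=M_3\phi+M_h\psi$. Apply the parallelogram law to the pair $k_1,k_2$ and to the pair $k_3,\chi$. This gives
\[
|k_1|^2+|k_2|^2+|k_3|^2+|\chi|^2=2|M|^2\bigl(|\phi|^2+|\psi|^2\bigr).
\]
By \eqref{eq:phipsi}, therefore,
\begin{equation}\label{eq:knorm}
\sum_{i=1}^3\|k_i\|^2=2|M|^2(1-\omega_0^2)-\|\chi\|^2.
\end{equation}

Next, since $R^2=|\zeta|^2+z^2$, we have the pointwise identities
\begin{align*}
\phi\,m_3+\psi\,m_h&=\frac{z\zeta f-z\zeta f}{R^2}-\omega_0m_3=-\omega_0m_3,\\
\phi\,\overline{m_h}-\psi\,m_3&=-\frac{|\zeta|^2f+z^2f}{R^2}-\omega_0\overline{m_h}=-f-\omega_0\overline{m_h}.
\end{align*}
Collecting terms gives
\[
\sum_{i=1}^3m_ik_i=M_3(\phi\,m_3+\psi\,m_h)+M_h(\phi\,\overline{m_h}-\psi\,m_3).
\]
Integrating and using $\int f\,d\lambda=0$, we obtain
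\begin{equation}\label{eq:kpair}
\sum_{i=1}^3\int m_ik_i\,d\lambda=-\omega_0|M|^2.
\end{equation}

\emph{Step 3: the support function.} Let $t=\omega_0/\bigl(2(1-\omega_0^2)\bigr)$. For $h\in\R^3$ with $X+h\in\Omega$, put
\begin{equation}\label{eq:v}
v(X+h)=\omega_0\int\left|1-t\sum_{i=1}^3h_ik_i\right|^2\frac{R_X}{R_{X+h}}\,d\lambda.
\end{equation}
This function is smooth, and $v(X)=\omega_0$. Each $k_i$ is a linear combination of $\phi$ and $\psi$, so $v\geq\omega$ by \eqref{eq:variation}.

At $h=0$, the first factor in the integrand has partial derivatives $-2t\re k_i$ and Laplacian $2t^2\sum|k_i|^2$. The second factor has partial derivatives $-m_i$ and is harmonic in $h$. Since $\int k_i\,d\lambda=0$, we get $\nabla v(X)=-\omega_0M$. The product rule, \eqref{eq:knorm} and \eqref{eq:kpair} then give
\begin{align*}
\frac{\Delta v(X)}{\omega_0}
&=2t^2\sum_i\|k_i\|^2+4t\re\sum_i\int m_ik_i\,d\lambda\\
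&=4t^2(1-\omega_0^2)|M|^2-2t^2\|\chi\|^2-4t\omega_0|M|^2.
\end{align*}
Inserting the value of $t$ yields \eqref{eq:second}.

If $z=0$, then $\psi=0$ and $M_3=0$, so $k_3=0$. The variable $h_3$ then enters \eqref{eq:v} only through $R_{X+h}$, which is even in $h_3$. At $h=0$ we have $\partial_{h_3}^2(R_X/R_{X+h})=-R^{-2}$, and hence $v_{zz}(X)=-\omega_0S$.
\end{proof}

\section{An ordinary differential equation and a supersolution}
Let $\Phi$ be smooth and increasing on $(0,1)$. With the notation of Section~3, the chain rule and Proposition~\ref{prop:support} give
\begin{equation}\label{eq:chainrule}
\Delta\Phi(v)(X)=\omega_0^2|M|^2\left(\Phi''(\omega_0)-\frac{\omega_0}{1-\omega_0^2}\Phi'(\omega_0)\right)
-\Phi'(\omega_0)\,\frac{\omega_0^3\,\|\chi\|^2}{2(1-\omega_0^2)^2}.
\end{equation}
The first term disappears when $\Phi$ solves
\[
(1-s^2)\Phi''(s)=s\,\Phi'(s),\qquad\Phi(0)=0,\quad\Phi(1)=1.
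\]
The solution is $\Phi_1(s)=(2/\pi)\arcsin s$. For this choice,
\begin{equation}\label{eq:defect}
\Delta\Phi_1(v)(X)=-\frac{\omega_0^3\,\|\chi\|^2}{\pi(1-\omega_0^2)^{5/2}}\leq0.
\end{equation}

\begin{proposition}\label{prop:super}
The function $U=(2/\pi)\arcsin\omega$ is continuous and superharmonic on $\Omega$, and
\begin{equation}\label{eq:Uinfinity}
\lim_{|X|\to\infty}|X|\,U(X)=\frac2\pi\,\alpha_*(K).
\end{equation}
\end{proposition}

\begin{proof}
Continuity and \eqref{eq:Uinfinity} follow from Proposition~\ref{prop:basic}. Near each $X\in\Omega$ there is a smooth function $V\geq U$ with $V(X)=U(X)$ and $\Delta V(X)\leq0$. Indeed, if $\omega(X)<1$ we take $V=\Phi_1(v)$ and use \eqref{eq:defect}. If $\omega(X)=1$ we take $V\equiv1$.

Let $B\subset\Omega$ be a closed ball with center $X_1$ and radius $r_1$. Let $G$ be continuous on $B$ and harmonic in its interior, with $G\leq U$ on $\partial B$. Suppose that $U<G$ somewhere in $B$. For small $\varepsilon>0$, the function
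\[
U-G+\varepsilon\bigl(r_1^2-|\cdot-X_1|^2\bigr)
\]
then has a negative minimum at an interior point $X$. If we replace $U$ by the corresponding function $V$, the result still has a local minimum at $X$. But its Laplacian at $X$ is at most $-6\varepsilon$, a contradiction. Hence $G\leq U$ on $B$, and $U$ is superharmonic.
\end{proof}

\section{Comparison with the equilibrium potential and proof of the main theorem}
The function $U$ need not tend to $1$ at every point of $K$. We first remove the exceptional points with an auxiliary potential, then prove the inequality, and finally examine equality.

\subsection{The comparison}

\begin{lemma}\label{lem:evans}
There is a finite positive measure $\eta$ on $K$, possibly zero, with the following property. For each $Y\in K$, either $\omega(X)\to1$ or $N\eta(X)\to+\infty$ as $X\to Y$ in $\Omega$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:equilibrium}, the compact sets $Z_j=\{y\in K:u(y)\leq1-1/j\}$ have zero Newtonian capacity. Let $\eta_j$ be the measure given by Theorem~\ref{thm:principles}(c) for $Z_j$, with $\eta_j=0$ if $Z_j$ is empty. Set $\eta=\sum_j2^{-j}\eta_j$.

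Both $u$ and $N\eta$ are lower semicontinuous on $\R^3$. If $u(Y)=1$, then $u(X)\to1$ as $X\to Y$, and so $\omega(X)\to1$ by \eqref{eq:basic}. If $u(Y)<1$, then $Y$ lies in some $Z_j$, and $N\eta(X)\to+\infty$.
\end{proof}

\begin{proposition}\label{prop:comparison}
On $\Omega$ we have
\begin{equation}\label{eq:pointwise}
u\leq\frac2\pi\arcsin\omega.
\end{equation}
\end{proposition}

\begin{proof}
Let $\varepsilon>0$. The potentials $u$ and $N\eta$ are harmonic on $\Omega$, so $U-u+\varepsilon N\eta$ is superharmonic there. It tends to zero at infinity. Since $u\leq1$, Lemma~\ref{lem:evans} shows that its lower limit at each point of $K$ is nonnegative. By the minimum principle it is nonnegative on $\Omega$. Let $\varepsilon\downarrow0$.
\end{proof}

In the plane $z=0$, this is a sharp lower bound for the Carath\'eodory distance.

\begin{corollary}\label{cor:caratheodory}
Let $x\in\C\setminus K$. Then
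\[
\sup\bigl\{|F(\infty)|:\ F\in\A,\ |F|\leq1,\ F(x)=0\bigr\}\geq\sin\left(\frac\pi2\,u(x)\right),
\]
with equality when $K$ is a closed disk.
\end{corollary}

\begin{proof}
If $f$ competes in \eqref{eq:omega} at $X=(x,0)$, then $F(y)=(y-x)f(y)$ competes here, and $F(\infty)=f'(\infty)$. So the supremum is at least $\omega(x,0)$, and \eqref{eq:pointwise} applies. For the unit disk, the Schwarz lemma bounds the supremum by $1/|x|$. This equals the right-hand side by \eqref{eq:weber}.
\end{proof}

\subsection{Proof of the inequality}

\begin{proof}[Proof of Theorem~\ref{thm:main}, first part]
The measure $\mu$ has compact support and mass $C_1(K)$, so $|X|u(X)\to C_1(K)$ as $|X|\to\infty$. Multiply \eqref{eq:pointwise} by $|X|$ and use \eqref{eq:Uinfinity}. We obtain
\[
C_1(K)\leq\frac2\pi\,\alpha_*(K).
\]
The inequalities $\alpha_*\leq\alpha\leq\gamma$ follow from the definitions and Lemma~\ref{lem:algebra}(ii). For a disk of radius $r$, the two ends of \eqref{eq:main} both equal $r$ by Theorem~\ref{thm:disk}. Hence all four terms do.
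\end{proof}

\subsection{The case of equality}

\begin{proof}[Proof of Theorem~\ref{thm:main}, second part]
Suppose first that $K$ contains a closed disk $D$ with $\capa(D)=\capa(K)$. Then
\[
\capa(K)=\capa(D)=\frac\pi2C_1(D)\leq\frac\pi2C_1(K)\leq\capa(K),
\]
so equality holds.

Conversely, suppose that $\frac\pi2C_1(K)=\capa(K)>0$. By \eqref{eq:main}, also $\frac\pi2C_1(K)=\alpha_*(K)$. The function $H=U-u$ is then nonnegative and superharmonic on the connected set $\Omega$, and $|X|H(X)\to0$ at infinity. By the strong minimum principle, either $H\equiv0$ or $H>0$ everywhere. In the second case $H\geq c/|X|$ on some sphere enclosing $K$, with $c>0$. The minimum principle extends this bound to the exterior of the sphere, which contradicts the limit. Hence $U=u$ on $\Omega$.

Fix $X=(x,z)$ with $z\neq0$. Then $\omega_0<1$, and we may use the notation of Section~3. The smooth function $\Phi_1(v)-u$ is nonnegative near $X$ and vanishes at $X$, so its Laplacian at $X$ is nonnegative. By \eqref{eq:defect}, $\chi=0$ almost everywhere with respect to $\lambda$. Put $b=x-M_h/S$. Since $M_3=zS$, formula \eqref{eq:chi} reads
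\[
\chi=zS\bigl((y-b)f-\omega_0\bigr).
\]
As $|f|=1/R$, we conclude that $|y-b|=\omega_0R_X(y)$ for $|\nu|$-almost every $y$.

Consider the set
\[
D=\bigl\{y\in\C:\ |y-b|^2\leq\omega_0^2\bigl(|y-x|^2+z^2\bigr)\bigr\}.
\]
Since $0<\omega_0<1$, it is a closed disk with $b$ in its interior. Denote its radius by $r$. Its center is $(b-\omega_0^2x)/(1-\omega_0^2)$, which lies on a line through $b$ and $x$. We have shown that $\nu$ is carried by $\partial D$.

The function $a\mapsto\int(y-a)^{-1}\,d\nu(y)$ is holomorphic outside $D$ and vanishes at infinity. It therefore takes the value $1$ at no more than countably many points outside $D$. Since $\mu$ has no atoms, \eqref{eq:cauchyone} shows that $\mu$ is carried by $D$. On $D$ we have $u\leq1=u_D$, so Theorem~\ref{thm:principles}(b) gives $u\leq u_D$ on $\R^3$.

Take a diameter of $D$ whose line contains $b$ and $x$, and let $y_\pm$ be its endpoints. They realize the largest and smallest distances from $X$ to $\partial D$. Because $b$ lies between them,
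\[
2r=|y_+-b|+|y_--b|=\omega_0(R_++R_-).
\]
By \eqref{eq:weber}, $u_D(X)=(2/\pi)\arcsin\omega_0=u(X)$. The function $u_D-u$ is nonnegative and harmonic on the connected set $\R^3\setminus D$, and it vanishes at $X$. So it vanishes on all of $\R^3\setminus D$.

Thus $u=u_D$ almost everywhere in $\R^3$. Taking distributional Laplacians shows that $\mu$ is the equilibrium measure of $D$. Its support is $D$, so $D\subset K$, and comparing masses gives $C_1(K)=C_1(D)$. Therefore
\[
\capa(K)=\frac\pi2C_1(K)=\frac\pi2C_1(D)=\capa(D).\qedhere
\]
\end{proof}

\section{Weighted elliptic equations and general exponents}
Fix $1<q<2$. As in \cite{Deng}, we use the Caffarelli--Silvestre operator \cite{CS} associated with the kernel $R^{-q}$:
\[
L_q=\Delta+\frac{q-1}{z}\,\partial_z\qquad(z\neq0).
\]
At points with $z=0$ we apply $L_q$ only to smooth functions that are even in $z$, and there we set $L_q=\Delta+(q-1)\partial_z^2$. In both cases, $L_qG\geq0$ at a local minimum of $G$. In both cases we also have the chain rule
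\[
L_q\Phi(G)=\Phi'(G)L_qG+\Phi''(G)|\nabla G|^2.
\]

Put $P(X)=(1+|X|^2)^{-1/2}$. Direct differentiation in $X$ gives, away from the pole,
\begin{equation}\label{eq:kernels}
L_qR_X^{-q}=0,\qquad L_qR_X^{-1}=-(q-1)R_X^{-3}\leq0,\qquad L_qP=-3P^5-(q-1)P^3<0.
\end{equation}

\subsection{The one-dimensional function and its composition}
For $0\leq s\leq1$, define
\begin{equation}\label{eq:Phiq}
\Phi_q(s)=qA_q\int_0^sw^{q-1}(1-w^2)^{-q/2}\,dw.
\end{equation}
The integral over $(0,1)$ equals
\[
\frac12\,\Gamma\!\left(\frac q2\right)\Gamma\!\left(1-\frac q2\right)=\frac\pi{2\sin(\pi q/2)}=\frac1{qA_q}.
\]
So $\Phi_q$ increases continuously from $0$ to $1$. It satisfies
\begin{equation}\label{eq:odeq}
\frac{\Phi_q''(s)}{\Phi_q'(s)}=\frac{s^2+q-1}{s(1-s^2)}\quad(0<s<1),\qquad
\lim_{s\downarrow0}s^{-q}\Phi_q(s)=A_q.
\end{equation}

\begin{lemma}\label{lem:weighted}
Let $X\in\Omega$ with $\omega(X)<1$, and let $v$ be the function in Proposition~\ref{prop:support}. Then $L_q\Phi_q(v)\leq0$ at $X$.
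\end{lemma}

\begin{proof}
If $z\neq0$, then $v_z(X)/z=-\omega_0S$ by \eqref{eq:moments} and \eqref{eq:first}. If $z=0$, then $v$ is even in the vertical variable and $v_{zz}(X)=-\omega_0S$. In either case, \eqref{eq:second} and Proposition~\ref{prop:gradient} give
\[
L_qv(X)=\Delta v(X)-(q-1)\omega_0S
\leq-\frac{\omega_0(\omega_0^2+q-1)}{1-\omega_0^2}\,|M|^2.
\]
Since $|\nabla v(X)|^2=\omega_0^2|M|^2$, the chain rule and \eqref{eq:odeq} complete the proof.
\end{proof}

\subsection{Comparison for the weighted operator}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The case $q=1$ is contained in Theorem~\ref{thm:main}, since $A_1=2/\pi$. Let $1<q<2$. We may assume that $C_q(K)>0$. On $K\times K$ we have $|y-a|^{-1}\leq(\operatorname{diam}K)^{q-1}|y-a|^{-q}$, so $C_1(K)>0$ and the preceding sections apply.

Let $W_q$ be the potential in \eqref{eq:Wq}, and let $\eta$ be the measure in Lemma~\ref{lem:evans}. Both $W_q$ and $N\eta$ are smooth on $\Omega$ and even in $z$. By \eqref{eq:kernels}, $L_qW_q=0$ and $L_qN\eta\leq0$ there. For $\varepsilon>0$, consider
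\[
H_\varepsilon=\Phi_q(\omega)-W_q+\varepsilon(N\eta+P).
\]
This function is continuous on $\Omega$ and tends to zero at infinity. Since $W_q\leq1$, Lemma~\ref{lem:evans} shows that its lower limit at each point of $K$ is nonnegative.

Suppose that $H_\varepsilon$ takes a negative value. It then attains a negative minimum at some $X\in\Omega$. At this point $\Phi_q(\omega(X))<W_q(X)\leq1$, so $\omega(X)<1$. Let $v$ be the support function at $X$, and define near $X$
\[
G=\Phi_q(v)-W_q+\varepsilon(N\eta+P).
\]
Then $G$ is smooth near $X$, and it is even in $z$ if $X$ lies in the plane. Since $G\geq H_\varepsilon$ with equality at $X$, it has a local minimum at $X$. Hence $L_qG(X)\geq0$. But Lemma~\ref{lem:weighted} and \eqref{eq:kernels} give $L_qG(X)\leq\varepsilon L_qP(X)<0$. This contradiction shows that $H_\varepsilon\geq0$. Letting $\varepsilon\downarrow0$, we obtain
\[
W_q\leq\Phi_q(\omega)\qquad\text{on }\Omega.
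\]

Multiply this inequality by $|X|^q$ and let $|X|\to\infty$. The left-hand side tends to the mass $C_q(K)^q$ of $\mu_q$. By \eqref{eq:basic} and \eqref{eq:odeq}, the right-hand side tends to $A_q\alpha_*(K)^q$. This proves \eqref{eq:general}. For a disk of radius $r$, Theorems~\ref{thm:main} and~\ref{thm:disk} show that all three terms equal $A_q^{1/q}r$.

Finally, let $0<q<1$. The four-corner Cantor set has positive length and zero analytic capacity \cite{Gar70}. By Frostman's lemma, a compact set of positive length has $C_q>0$ for every $q<1$. So $C_q$ is not bounded by any multiple of $\gamma$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ahl}
L. V. Ahlfors,
\emph{Bounded analytic functions},
Duke Mathematical Journal \textbf{14} (1947), 1--11.

\bibitem{AB}
L. Ahlfors and A. Beurling,
\emph{Conformal invariants and function-theoretic null-sets},
Acta Mathematica \textbf{83} (1950), 101--129.

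\bibitem{CS}
L. Caffarelli and L. Silvestre,
\emph{An extension problem related to the fractional Laplacian},
Communications in Partial Differential Equations \textbf{32} (2007), 1245--1260.

\bibitem{Cal}
E. Calabi,
\emph{An extension of E. Hopf's maximum principle with an application to Riemannian geometry},
Duke Mathematical Journal \textbf{25} (1958), 45--56.

\bibitem{CL25}
C. Clark and R. S. Laugesen,
\emph{Riesz capacity: monotonicity, continuity, diameter and volume},
Analysis and Mathematical Physics \textbf{15} (2025), article~4.

\bibitem{CL26a}
C. Clark and R. S. Laugesen,
\emph{Toward P\'olya and Szeg\H{o}'s conjecture for logarithmic vs Newtonian capacity},
preprint, 2026. arXiv:2609.35438.

\bibitem{CL26b}
C. Clark and R. S. Laugesen,
\emph{Brunn--Minkowski inequalities for Riesz capacity in all dimensions},
preprint, 2026. arXiv:2611.19258.

\bibitem{Deng}
Z. Deng,
\emph{A proof of a P\'olya--Szeg\H{o} conjecture: a PDE approach to capacity inequalities},
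preprint, 2026. arXiv:2611.26633.

\bibitem{Eva}
G. C. Evans,
\emph{Potentials and positively infinite singularities of harmonic functions},
Monatshefte f\"ur Mathematik und Physik \textbf{43} (1936), 419--424.

\bibitem{Gara}
P. R. Garabedian,
\emph{Schwarz's lemma and the Szeg\"o kernel function},
Transactions of the American Mathematical Society \textbf{67} (1949), 1--35.

\bibitem{Gar70}
J. Garnett,
\emph{Positive length but zero analytic capacity},
Proceedings of the American Mathematical Society \textbf{24} (1970), 696--699.

\bibitem{Gar72}
J. Garnett,
\emph{Analytic Capacity and Measure},
Lecture Notes in Mathematics, vol.~297, Springer, 1972.

\bibitem{Kha}
S. Ya. Khavinson,
\emph{Analytic capacity of sets, joint nontriviality of various classes of analytic functions and the Schwarz lemma in arbitrary domains} (Russian),
Matematicheskii Sbornik \textbf{54} (1961), 3--50.

\bibitem{Lan}
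N. S. Landkof,
\emph{Foundations of Modern Potential Theory},
Grundlehren der mathematischen Wissenschaften, vol.~180, Springer, 1972.

\bibitem{PS45}
G. P\'olya and G. Szeg\H{o},
\emph{Inequalities for the capacity of a condenser},
American Journal of Mathematics \textbf{67} (1945), 1--32.

\bibitem{PS51}
G. P\'olya and G. Szeg\H{o},
\emph{Isoperimetric Inequalities in Mathematical Physics},
Annals of Mathematics Studies, no.~27, Princeton University Press, 1951.

\bibitem{Sne}
I. N. Sneddon,
\emph{Mixed Boundary Value Problems in Potential Theory},
North-Holland, 1966.

\bibitem{Tol}
X. Tolsa,
\emph{Analytic Capacity, the Cauchy Transform, and Non-homogeneous Calder\'on--Zygmund Theory},
Progress in Mathematics, vol.~307, Birkh\"auser, 2014.
\end{thebibliography}
\end{document}
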